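\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
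\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spf}{\mathbf{Sp}^{\mathrm{f}}}
\newcommand{\Catp}{\mathbf{Cat}^{\mathrm{p}}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lq}{L^{\mathrm{q}}}
\newcommand{\Ls}{L^{\mathrm{s}}}
\newcommand{\Ln}{L^{\mathrm{nor}}}
\newcommand{\Qq}{Q^{\mathrm{q}}}
\newcommand{\Qs}{Q^{\mathrm{s}}}

\title{Quadratic L-theory is periodic only away from two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 19G24, 19G38. Secondary: 18N60, 55P42, 57R67}

\begin{document}

\begin{abstract}
Suppose that $\cC$ is a stable $\infty$-category with duality, for instance the perfect modules over a ring spectrum with anti-involution.
We determine how much of the fourfold periodicity of Wall's surgery obstruction groups survives in the quadratic L-theory of $\cC$.
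After inverting $2$ all of it does, and at the prime $2$ none of it does.
A bounded above spectrum is the quadratic L-theory of a ring spectrum with anti-involution if and only if its homotopy groups are $2$-primary torsion.
A sequence of finitely generated abelian groups occurs as the quadratic L-groups of such a ring spectrum if and only if it is $4$-periodic after inverting $2$.
We also show that every $2$-primary torsion spectrum is the symmetric L-theory of a stable $\infty$-category with duality.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that $\cC$ is an $\infty$-category.
There are two ways to equip $\cC$ with a duality.
One can present it by a simplicial category with a strict anti-involution, as Drummond-Cole and Hackney do in~\cite{DCH}, or one can make it a homotopy fixed point for the action $\cC\mapsto\cC^{\op}$ of $C_2$, as in~\cite{HLS}.
The paper~\cite{DCH} ends by asking how the two notions compare, and they agree for formal reasons (Proposition~\ref{prop: strict}).
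The comparison between strict and coherent dualities becomes substantial when $\cC$ is stable.
The traditional strict models are then additive ones, such as rings with involution and dg categories with duality, and the basic invariants are the quadratic and symmetric L-theory spectra $\Lq(\cC)$ and $\Ls(\cC)$.
We ask which spectra these can be for a general duality.

For additive models the answer is tightly constrained.
Quadratic L-theory is $4$-periodic~\cite{Wall,Ranicki}, and at the prime $2$ it is a sum of Eilenberg--Mac Lane spectra~\cite{TW}.
Much of this persists for ring spectra.
The quadratic L-groups of a connective ring spectrum $R$ are those of $\pi_0R$, so they are $4$-periodic (\cite{WW2}, \cite[Corollary 1.2.33]{CDH3}).
For suitably oriented ring spectra, connective or not, one has periods such as $4$, $8$, or $16$~\cite[\S 3]{CDH1}.
For all ring spectra, work of Land~\cite{Land} and Levin~\cite{Levin} shows that quadratic L-theory vanishes $T(n)$-locally at the prime $2$ when $n\geq 1$, as an Eilenberg--Mac Lane spectrum would.
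Periodicity is known to fail for other flavors of L-theory, such as the visible L-theory of the sphere~\cite{WW3}, but to our knowledge no failure was known for quadratic L-theory.

We show that $\Lq(\cC)[1/2]$ is always $4$-periodic (Theorem~\ref{theorem: periodicity}), and that periodicity fails completely at $2$.
Every direct sum of bounded above $2$-primary torsion spectra is the quadratic L-theory of a stable $\infty$-category with duality, and every $2$-primary torsion spectrum is the symmetric L-theory of one (Theorem~\ref{theorem: realization}).
In the quadratic case one can use the perfect modules over a ring spectrum with anti-involution (Theorem~\ref{theorem: rings}).
For example, there is such a ring spectrum whose only nonzero quadratic L-group is $\Lq_0=\ZZ/2$.
These results characterize the bounded above quadratic L-theory spectra and the possible sequences of finitely generated quadratic L-groups (Corollary~\ref{cor: classification}).
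They do not characterize the unbounded spectra which occur; see Remark~\ref{remark: sharpness}.

The idea is as follows.
If forms are allowed to have linear terms, then any spectrum is an L-theory spectrum (Proposition~\ref{prop: linear}).
A duality by itself does not appear to provide linear terms, but the Segal conjecture for $C_2$ lets us write them as colimits of functors of symmetric forms.
The approximating categories can be arranged to have vanishing symmetric L-theory, or vanishing quadratic L-theory.
L-theory does not commute with these colimits, but the difference between its symmetric and quadratic versions does.
We deduce this from a criterion for that difference to vanish (Theorem~\ref{theorem: criterion}).

The realization problem for algebraic K-theory was solved by Ramzi, Sosnilo, and Winges~\cite{RSW}, and we follow them in realizing colimits of spectra by categorical mapping cones.
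Our criterion descends from Weiss's theory of chain bundles~\cite{Weiss}.
It would also follow from a formula for normal L-theory announced by Harpaz, Nikolaus, and Shah (see the introduction of~\cite{DMP}).
We give a direct proof and do not use that formula.

\section{Infinity categories with duality and their L-theory}\label{sec: background}

An \emph{$\infty$-category with duality} is an object of $\Cat^{hC_2}$, where $C_2$ acts by taking opposites.
We begin with the comparison to strict anti-involutions.
It is probably known to experts; the analogue for dagger categories is due to Akasaka~\cite{Akasaka}.

\begin{proposition}\label{prop: strict}
The model category of simplicial categories with strict anti-involution from~\cite{DCH} presents $\Cat^{hC_2}$.
\end{proposition}
\begin{proof}
By~\cite[\S 5]{DCH} we may instead use simplicial presheaves on $\nabla=\Delta\rtimes C_2$, with weak equivalences created in the complete Segal space model structure.
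Inverting the levelwise equivalences gives the $\infty$-category $\mathcal{P}(\nabla)$ of presheaves of spaces.
Since $\nabla$ is the homotopy orbit category of the action on $\Delta$, we have $\mathcal{P}(\nabla)\simeq\mathcal{P}(\Delta)^{hC_2}$.
The complete Segal spaces form an invariant reflective subcategory $\Cat\subset\mathcal{P}(\Delta)$.
Hence $\Cat^{hC_2}$ is reflective in $\mathcal{P}(\Delta)^{hC_2}$, and the reflection is computed on underlying objects.
It therefore inverts exactly the weak equivalences.
\end{proof}

We write $\hom$ for mapping spectra, $\Spf$ for the $\infty$-category of finite spectra, and $\sigma$ for the sign representation of $C_2$.
A $C_2$-spectrum is a functor $BC_2\to\Sp$.
A spectrum is \emph{$m$-truncated} if its homotopy vanishes above degree $m$, and \emph{$m$-connective} if its homotopy vanishes below degree $m$.
It is \emph{$2$-torsion} if each element of its homotopy is killed by a power of $2$.

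We use Lurie's formalism for L-theory, as developed in~\cite{CDH1,CDH2}.
A \emph{hermitian structure} on a small stable $\infty$-category $\cC$ is a reduced $2$-excisive functor $Q:\cC^{\op}\to\Sp$.
Its cross effect $B$ is a symmetric bilinear functor, and there is a fiber sequence
\begin{equation}\label{eq: linear part}
B(x,x)_{hC_2}\to Q(x)\xrightarrow{\ \ell\ }\Lambda(x)
\end{equation}
in which the \emph{linear part} $\Lambda$ is exact.
Any symmetric bilinear $B$ gives hermitian structures
\[ \Qq_B(x)=B(x,x)_{hC_2} \qquad\text{and}\qquad \Qs_B(x)=B(x,x)^{hC_2}, \]
with linear parts $0$ and $B(x,x)^{tC_2}$.
We call hermitian structures of these two forms \emph{quadratic} and \emph{symmetric}.
Both classes are closed under fibers, cofibers, and restriction along exact functors.

The pair $(\cC,Q)$ is a \emph{Poincar\'e $\infty$-category} if $B(x,y)\simeq\hom(x,Dy)$ for an equivalence $D:\cC^{\op}\to\cC$.
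These form an $\infty$-category $\Catp$.
We often omit $Q$ from the notation, and write $\cC^{[n]}$ for $(\cC,\Sigma^nQ)$.
Dualities on a stable $\infty$-category correspond to symmetric bilinear functors of this kind~\cite[\S 7.2]{CDH1}.
For a Poincar\'e $\infty$-category we put
\[
\Lq(\cC)=L(\cC,\Qq_B),\qquad \Ls(\cC)=L(\cC,\Qs_B),\qquad \Ln(\cC)=\cofib\bigl(\Lq(\cC)\to L(\cC,Q)\bigr).
\]
The first two depend only on the duality, and the third is \emph{normal L-theory}.
The L-theory of a ring spectrum with anti-involution is that of its perfect modules.

Two standard Poincar\'e $\infty$-categories will appear.
The first is $\Hyp(\cA)=\cA\times\cA^{\op}$, with $Q(x,y)=\hom(x,y)$.
The functor $\Hyp$ is left adjoint to the functor which forgets the hermitian structure~\cite[\S 7.2]{CDH1}.
The second is the $\infty$-category $\Met(\cC)$ of arrows $w\to x$ in $\cC$, with hermitian structure $\fib(Q(x)\to Q(w))$.
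We need the following facts.

\begin{enumerate}
\item[(A)] The $\infty$-category $\Catp$ is complete, cocomplete, and semiadditive.
Limits and filtered colimits are computed on underlying $\infty$-categories.
Their hermitian structures are, respectively, the limit of the restrictions and the colimit of the left Kan extensions~\cite[\S 6.1]{CDH1}.
Left Kan extension commutes with taking bilinear and linear parts~\cite[\S 1.4]{CDH1}.

\item[(B)] Let $(x,q)$ be a Poincar\'e object, that is, let $q\in\Omega^\infty Q(x)$ induce an equivalence $x\simeq Dx$.
For $u:w\to x$, write $u^\dagger$ for the composite $x\simeq Dx\to Dw$, and $w^\perp$ for its fiber.
A nullhomotopy $\eta$ of $u^*q$ induces a nullhomotopy $\eta_\sharp$ of $u^\dagger u$, and hence a map $w\to w^\perp$.
The pair $(u,\eta)$ is a \emph{Lagrangian} if this map is an equivalence.
The group $L_n(\cC)$ is the monoid of Poincar\'e objects of $\cC^{[-n]}$ modulo those with a Lagrangian (\cite[\S 2.3]{CDH1}, \cite[\S 4.4]{CDH2}).

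\item[(C)] For any $(u,\eta)$ as in (B), the cofiber $x'$ of $w\to w^\perp$ carries a Poincar\'e form $q'$ with $[x',q']=[x,q]$ in $L_0(\cC)$.
The image of $q'$ in the fiber of $Q(w^\perp)\to Q(w)$ is the pair $(q|_{w^\perp},\eta)$.
This is \emph{algebraic surgery}~\cite[\S 2.4]{CDH2}.

\item[(D)] Let $\cC'\subset\cC$ be a thick subcategory closed under $D$, with Verdier quotient $p:\cC\to\cC/\cC'$.
Then $(\cC/\cC',p_!Q)$ is Poincar\'e, and $\cC'\to\cC\to\cC/\cC'$ is called a \emph{Poincar\'e--Verdier sequence}.
The functor $L$ takes such sequences to fiber sequences, preserves filtered colimits, and vanishes on $\Met(\cC)$ and $\Hyp(\cA)$~\cite[\S\S 1.1, 4.4]{CDH2}.
\end{enumerate}

\section{A criterion for the vanishing of normal L-theory}

\begin{definition}
A functor $F:\Catp\to\Sp$ is \emph{homological} if it takes Poincar\'e--Verdier sequences to fiber sequences, vanishes on every $\Met(\cC)$, and preserves filtered unions of full Poincar\'e subcategories.
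\end{definition}

By (A) and (D), the functors $L$, $\Lq$, and $\Ln$ are homological.
For a Poincar\'e functor $f:\cC\to\cC'$, let $\Fib(f)=\cC\times_{\cC'}\Met(\cC')$, formed using the target functor.
There is a Poincar\'e--Verdier sequence $\cC'^{[-1]}\to\Fib(f)\to\cC$~\cite[\S 1.2]{CDH2}.
Comparing it with the same sequence for the identity of $\cC'$, we obtain natural equivalences
\begin{equation}\label{eq: fib}
F(\Fib(f))\simeq\fib F(f)\qquad\text{and}\qquad F(\cC^{[n]})\simeq\Sigma^nF(\cC)
\end{equation}
for every homological $F$.
All colimits can be realized in a similar way.

\begin{lemma}\label{lemma: hocolim}
Let $j\mapsto\cC_j$ be a diagram in $\Catp$ indexed by a small category.
There is a Poincar\'e $\infty$-category $\cC$ such that $F(\cC)\simeq\colim_jF(\cC_j)$ for every homological functor $F$.
If all the $\cC_j$ are symmetric, or all are idempotent complete, then the same is true of $\cC$.
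\end{lemma}
The proof is in Appendix~\ref{appendix}.

For exact functors $M:\cC^{\op}\to\Sp$ and $N:\cC\to\Sp$, let $\cC_{/M}$ be the filtered $\infty$-category of pairs $(y,\gamma)$ with $\gamma\in\Omega^\infty M(y)$, and put
\[ M\otimes_{\cC}N=\colim_{(y,\gamma)\in\cC_{/M}}N(y). \]
This is the usual tensor product of a right and a left $\cC$-module.
It preserves colimits in each variable, and $\hom(-,y)\otimes_{\cC}N\simeq N(y)$.
For an exact functor $f:\cC\to\cC'$ there are projection formulas
\[ f_!M\otimes_{\cC'}N'\simeq M\otimes_{\cC}f^*N' \qquad\text{and}\qquad M'\otimes_{\cC'}f_!N\simeq f^*M'\otimes_{\cC}N. \]
If an object $g$ generates $\cC$ as a thick subcategory, then $M\otimes_{\cC}N$ is the realization of the bar construction $M(g)\otimes\End(g)^{\otimes\bullet}\otimes N(g)$.

\begin{definition}
For a Poincar\'e $\infty$-category $\cC$ with duality $D$ and linear part $\Lambda$, let $T(\cC)=\Lambda\otimes_{\cC}\Lambda D$.
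\end{definition}

A Poincar\'e functor $f$ commutes with the dualities and comes with a map $\Lambda\to f^*\Lambda'$, so $T$ is a functor on $\Catp$.
It is a model for the geometric fixed points of real topological Hochschild homology, though we will not use this.

\begin{lemma}
The functor $T$ is homological.
\end{lemma}
\begin{proof}
A Poincar\'e--Verdier sequence with inclusion $i$ and projection $p$ gives a fiber sequence $i_!i^*\Lambda\to\Lambda\to p^*p_!\Lambda$.
Tensor it with $\Lambda D$.
By the projection formulas, the result is $T(\cC')\to T(\cC)\to T(\cC/\cC')$.

The linear part of $\Met(\cC)$ sends $w\to x$ to $\Lambda(x/w)$.
This is $r_!\Lambda$, where $r(z)=(0\to z)$ is the right adjoint of the cofiber functor.
The dual of $r(z)$ is the identity of $Dz$, on which the linear part vanishes.
The projection formula now gives $T(\Met(\cC))=0$.

Finally, if $\cC$ is a filtered union of full Poincar\'e subcategories $\cC_\alpha$, then $\cC_{/\Lambda}$ is the filtered union of the $(\cC_\alpha)_{/\Lambda}$.
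\end{proof}

\begin{lemma}\label{lemma: surgery}
If $T(\cC)=0$, then $\Lq_0(\cC)\to L_0(\cC)$ is surjective.
\end{lemma}
\begin{proof}
Let $(x,q)$ be a Poincar\'e object.
By~\eqref{eq: linear part}, it is enough to find a surgery whose result $(x',q')$ has $\ell q'\simeq0$.

Let $\cI$ be the $\infty$-category of objects of $\cC_{/\Lambda}$ under $(x,\ell q)$.
It is filtered, and $\cI\to\cC_{/\Lambda}$ is cofinal.
The assignment $u\mapsto u^\dagger$ is an equivalence $(\cC_{/x})^{\op}\simeq\cC_{x/}$.
We may thus describe an object of $\cI$ as a map $u:w\to x$, a point $\gamma\in\Omega^\infty\Lambda(Dw)$, and a path $\alpha$ from $(u^\dagger)^*\gamma$ to $\ell q$.
A morphism to $(u',\gamma',\alpha')$ is a map $v:w'\to w$ over $x$ with an identification $(Dv)^*\gamma'\simeq\gamma$ compatible with the paths.

We have $\colim_{\cI}\Lambda(w)\simeq T(\cC)=0$.
The diagonal of $\cI$ is cofinal, so
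\[ \colim_{\cI}B(w,w)\simeq\colim_{w}\colim_{w'}\hom(w,Dw')\simeq\colim_{\cI}\Lambda(w)=0. \]
It follows from~\eqref{eq: linear part} that $\colim_{\cI}Q(w)=0$.
The classes $u^*q$ are compatible with the morphisms of $\cI$, so there is an object $(u,\gamma,\alpha)$ for which $u^*q$ has a nullhomotopy $\eta$.

The point $u^*\ell q\in\Omega^\infty\Lambda(w)$ now has two nullhomotopies.
The first is $\ell\eta$.
For the second, use $\alpha$ to identify the point with $(u^\dagger u)^*\gamma$, and then apply $\eta_\sharp$.
Let $\theta\in\pi_1\Lambda(w)$ be their difference.
If we move along a morphism $v$ of $\cI$ and replace $\eta$ by $v^*\eta$, then both nullhomotopies are replaced by their restrictions along $v$, so $\theta$ is replaced by $v^*\theta$.
Since $\colim_{\cI}\pi_1\Lambda(w)=0$, we may assume that $\theta=0$.

Perform surgery along $(u,\eta)$.
By (C), the point $\ell q'$ of $\Lambda(x')\simeq\fib(\Lambda(w^\perp)\to\Lambda(w))$ is the pair $(\ell q|_{w^\perp},\ell\eta)$.
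The path $\alpha$ and the tautological nullhomotopy of $w^\perp\to Dw$ give a nullhomotopy of $\ell q|_{w^\perp}$.
The map $w\to w^\perp$ was defined by $\eta_\sharp$, so the restriction of this nullhomotopy to $w$ is the second one above.
As $\theta=0$, it agrees with $\ell\eta$, and therefore $\ell q'\simeq0$.
\end{proof}

\begin{theorem}\label{theorem: criterion}
If $\cC$ is a Poincar\'e $\infty$-category with $T(\cC)=0$, then $\Ln(\cC)=0$.
\end{theorem}
\begin{proof}
Let $\cC'=\Fib\bigl((\cC,\Qq_B)\to(\cC,Q)\bigr)$.
By~\eqref{eq: fib}, both $T$ and $\Lq$ vanish on all shifts of $\cC'$.
Lemma~\ref{lemma: surgery} shows that $L(\cC')=0$, and $L(\cC')\simeq\Sigma^{-1}\Ln(\cC)$.
\end{proof}

\begin{corollary}\label{cor: criterion}
Let $f_j:\cC_j\to\cC'_j$ be a map of diagrams in $\Catp$, indexed by a small category.
If $\colim_jT(f_j)$ is an equivalence, then so is $\colim_j\Ln(f_j)$.
\end{corollary}
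\begin{proof}
Apply Lemma~\ref{lemma: hocolim} to the diagram $\Fib(f_j)$, and apply Theorem~\ref{theorem: criterion} to the result.
\end{proof}

\section{Categories of pairings}

Let $Q$ be a hermitian structure on a small stable $\infty$-category $\cA$, with bilinear part $B$.
In~\cite[\S 7.3]{CDH1} one finds a Poincar\'e $\infty$-category $\Pair(\cA,Q)$, functorial in $(\cA,Q)$.
Its objects are triples $(x,y,f)$ with $(x,y)\in\cA\times\cA^{\op}$ and $f\in\Omega^\infty B(x,y)$.
Its hermitian structure is $Q(x)\times_{B(x,x)}\hom(x,y)$, and its duality exchanges $x$ and $y$.
In particular $\Pair(\cA,0)=\Hyp(\cA)$, which we identify with $\Hyp(\cA^{\op})$ by exchanging the factors.

\begin{definition}
Given hermitian structures $Q_1$ on $\cA$ and $Q_2$ on $\cA^{\op}$, define
\[ \cE(Q_1,Q_2)=\Pair(\cA,Q_1)\times_{\Hyp(\cA)}\Pair(\cA^{\op},Q_2), \]
using the maps $Q_i\to0$.
\end{definition}

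Write $B_i$ and $\Lambda_i$ for the bilinear and linear parts of $Q_i$.
As functors on $\cA$, these are contravariant for $i=1$ and covariant for $i=2$.
An object of $\cE=\cE(Q_1,Q_2)$ is a quadruple $X=(x,y,f_1,f_2)$ with $f_i\in\Omega^\infty B_i(x,y)$, and the projection $\cE\to\Hyp(\cA)$ is a conservative Poincar\'e functor.
Putting $Q'_i(x)=\fib(Q_i(x)\to B_i(x,x))$, we have natural fiber sequences
\begin{gather}
\hom_{\cE}(X,\tilde X)\to\hom(x,\tilde x)\oplus\hom(\tilde y,y)\to B_1(x,\tilde y)\oplus B_2(\tilde x,y),\label{eq: hom}\\
Q'_1(x)\oplus Q'_2(y)\to Q_{\cE}(X)\to\hom(x,y).\label{eq: form}
\end{gather}

The diagonal of a bilinear functor is both a quadratic and a symmetric hermitian structure.
So~\eqref{eq: form} shows that the linear part of $\cE$ is $\Lambda_1(x)\oplus\Lambda_2(y)$.
It also shows that $\cE$ is symmetric if both $Q_i$ are, and quadratic if both $Q_i$ are.
In particular $\Lq(\cE)\simeq L(\cE(\Qq_{B_1},\Qq_{B_2}))$.
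Finally, $\Pair(\cA,Q)$ is a pullback of the arrow category of $\Ind(\cA)$ to $\cA\times\cA^{\op}$, so $\cE$ is idempotent complete if $\cA$ is.

\subsection{Linear terms}
First suppose that $Q_1=\Lambda_1$ and $Q_2=\Lambda_2$ are exact.
Then $\cE(\Lambda_1,\Lambda_2)$ is $\cA\times\cA^{\op}$ with hermitian structure $\hom(x,y)\oplus\Lambda_1(x)\oplus\Lambda_2(y)$.
Its quadratic L-theory is $L(\Hyp(\cA))=0$, and we write
\[ \Theta(\Lambda_1,\Lambda_2)=L(\cE(\Lambda_1,\Lambda_2))\simeq\Ln(\cE(\Lambda_1,\Lambda_2)). \]

\begin{proposition}\label{prop: linear}
The functor $\Theta(-,\Lambda_2)$ preserves colimits, and there is an equivalence $\Theta(\Lambda_1,\Lambda_2)\simeq\Lambda_1\otimes_{\cA}\Lambda_2$.
\end{proposition}
\begin{proof}
The spectrum $T(\cE(\Lambda_1,\Lambda_2))$ is naturally the sum of two copies of $\Lambda_1\otimes_{\cA}\Lambda_2$.
Thus $\Theta(0,\Lambda_2)=0$ by Theorem~\ref{theorem: criterion}.
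Applying Corollary~\ref{cor: criterion} to the map from a diagram to the constant diagram at its colimit, we see that $\Theta(-,\Lambda_2)$ preserves pushouts and directed colimits.
Hence it preserves all colimits.

Next we reduce to $\cA=\Spf$.
Choose a small full stable subcategory $\cA'\subset\Sp$ containing $\sph$ and the values of $\Lambda_2$.
Let $j:\Spf\to\cA'$ and $\iota:\cA'\to\Sp$ be the inclusions, and write $\Lambda_2=\iota f$.
There are Poincar\'e functors
\[ \cE(\Lambda_1,\Lambda_2)\longrightarrow\cE(f_!\Lambda_1,\iota)\longleftarrow\cE(j^*f_!\Lambda_1,\iota j). \]
Since $\iota=\hom(\sph,-)\simeq j_!(\iota j)$, the projection formulas show that both induce equivalences on $T$, and hence on $\Theta$.
Every exact functor $(\Spf)^{\op}\to\Sp$ has the form $\hom(-,V)$, and its tensor product with $\iota j$ is $V$.
It remains to show that $\Theta(V)\coloneqq\Theta(\hom(-,V),\iota j)$ is equivalent to $V$.

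A Poincar\'e object is now a finite spectrum $x$ with maps $s:\sph\to x$ and $v:x\to V$.
A Lagrangian is a fiber sequence $x'\to x\to x''$ with nullhomotopies of $x'\to V$ and $\sph\to x''$.
If one exists, then $s$ factors through $x'$ and $vs\simeq0$.
Conversely, if $vs\simeq0$ we obtain a Lagrangian with $x'=\sph$.
The class $vs\in\pi_0V$ is additive under orthogonal sums and takes all values, so $\pi_0\Theta(V)\cong\pi_0V$.

Since $\Theta$ preserves colimits, $\Theta(V)\simeq V\otimes\Theta(\sph)$ and $\pi_n\Theta(V)\cong\pi_nV$ for all $n$.
Taking $V=\sph$ and $V=H\ZZ$, we find that $\Theta(\sph)$ is connective and has the homology of $\sph$.
By the Hurewicz theorem, $\Theta(\sph)\simeq\sph$.
\end{proof}

\subsection{Bounded pairings}
Let $\cF$ be the stable $\infty$-category of spectra $x$ for which $\bigoplus_n\pi_nx$ is a finite $2$-group.
We will take $\cA$ to be either $\cF$ or $\Spf$.
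Both are idempotent complete, and they are generated by $g=H\mathbb{F}_2$ and by $g=\sph$, respectively.

Let $J\subset\ZZ$ be an interval.
An object of $\cF$ \emph{lies in degrees $J$} if its homotopy vanishes outside $J$.
An object of $\Spf$ does so if it has a finite cell structure with all cells of dimensions in $J$.
A \emph{cut} of $x$ at an integer $a$ is a fiber sequence $x'\to x\to x''$ in which $x'$ is $\tau_{\geq a}x$ if $\cA=\cF$, and is an $(a-1)$-skeleton if $\cA=\Spf$.
In either case one of the two pieces lies in degrees $\geq a$ and the other in degrees $\leq a-1$.

\begin{definition}\label{def: datum}
Let $B_1$ and $B_2$ be symmetric bilinear functors on $\cA$, contravariant and covariant respectively.
We call $(\cA,B_1,B_2)$ a \emph{truncated datum} if $\cA=\cF$ and
\begin{itemize}
\item $B_1(x,y)$ is $(-1-a-b)$-truncated for $x,y$ in degrees $\geq a$ and $\geq b$;
\item $B_2(x,y)$ is $(-1+a+b)$-truncated for $x,y$ in degrees $\leq a$ and $\leq b$.
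\end{itemize}
We call it a \emph{connective datum} if $\cA=\Spf$ and
\begin{itemize}
\item $B_1(x,y)$ is $(2-a-b)$-connective for $x,y$ in degrees $\leq a$ and $\leq b$;
\item $B_2(x,y)$ is $(2+a+b)$-connective for $x,y$ in degrees $\geq a$ and $\geq b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma: lifting}
Let $X=(x,y,f_1,f_2)$ be an object of $\cE(Q_1,Q_2)$, and let $x'\to x\to x''$ and $y'\to y\to y''$ be fiber sequences in $\cA$.
If $\pi_0B_1(x',y')$ and $\pi_0B_2(x'',y'')$ vanish, then the morphism $(x',y'')\to(x,y)$ of $\cA\times\cA^{\op}$ lifts to a morphism $X'\to X$.
\end{lemma}
\begin{proof}
By~\eqref{eq: hom}, we must lift the image of $f_1$ along $B_1(x',y'')\to B_1(x',y)$ and the image of $f_2$ along $B_2(x',y'')\to B_2(x,y'')$.
The cofibers of these maps are $B_1(x',y')$ and $B_2(x'',y'')$.
\end{proof}

\begin{lemma}\label{lemma: generation}
For a truncated or connective datum, the object $G=(g,g,0,0)$ generates $\cE(\Qs_{B_1},\Qs_{B_2})$ as a thick subcategory.
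\end{lemma}
\begin{proof}
The thick subcategory generated by $G$ contains every $(x,y,0,0)$, since these objects form the image of an exact functor from $\cE(0,0)=\Hyp(\cA)$.
Given $X=(x,y,f_1,f_2)$, choose a finite interval $J$ such that $x$ lies in degrees $J$ and $y$ in degrees $-J$.
We induct on the size of $J$.

If $J$ has one element, then $\pi_0B_i(x,y)=0$ for both $i$, so $X\simeq(x,y,0,0)$.
Otherwise choose $a$ with $a-1,a\in J$.
Cut $x$ at $a$ and $y$ at $1-a$, using the given cell structures in the connective case.
The spectra $B_1(x',y')$ and $B_2(x'',y'')$ are $(-2)$-truncated for a truncated datum, and $3$-connective for a connective one.
Lemma~\ref{lemma: lifting} gives a fiber sequence $X'\to X\to X''$ with $X'$ over $(x',y'')$ and $X''$ over $(x'',y')$.
The inductive hypothesis applies to these two objects, with the intervals $J\cap\ZZ_{\geq a}$ and $J\cap\ZZ_{<a}$ in some order.
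\end{proof}

The next lemma is a variant of the surgery arguments for weight structures and $t$-structures in~\cite[\S 1]{CDH3}.

\begin{lemma}\label{lemma: vanishing}
Let $\cE=\cE(\Qs_{B_1},\Qs_{B_2})$.
For a truncated datum $\Ls(\cE)=0$, and for a connective datum $\Lq(\cE)=0$.
\end{lemma}
\begin{proof}
Put $Q_i=\Qs_{B_i}$ in the first case and $Q_i=\Qq_{B_i}$ in the second.
Let $(X,q)$ be a Poincar\'e object of $\cE(Q_1,Q_2)^{[-n]}$; we construct a Lagrangian.
The image of $q$ in $\Omega^{\infty+n}\hom(x,y)$ identifies $y$ with $\Sigma^nx$.
Let $a$ be the integer with $2a\in\{-n,1-n\}$.
Cut $x$ at $a$, and put $y'=\Sigma^nx'$ and $y''=\Sigma^nx''$.
The map $(x',y'')\to(x,y)$, together with the nullhomotopy of $\Sigma^nx'\to y''$ given by the cut, is a Lagrangian in $\Hyp(\cA)^{[-n]}$.

Consider the four spectra
\[ B_1(x',x'),\qquad B_2(y'',y''),\qquad Q_1(x'),\qquad Q_2(y''). \]
In the truncated case, $x'$ lies in degrees $\geq a$ and $y''$ in degrees $\leq a+n-1$.
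So the first two spectra are $(n-1)$-truncated, and hence so are their homotopy fixed points, which are the last two.
In the connective case, $x'$ lies in degrees $\leq a-1$ and $y''$ in degrees $\geq a+n$.
So the first two spectra are $(n+2)$-connective, and hence so are their homotopy orbits, which are again the last two.

In both cases the groups $\pi_0B_1(x',y')\cong\pi_nB_1(x',x')$ and $\pi_0B_2(x'',y'')\cong\pi_nB_2(y'',y'')$ vanish, so Lemma~\ref{lemma: lifting} gives a map $X'\to X$ over $(x',y'')\to(x,y)$.
In both cases $\pi_nQ'_1(x')$ and $\pi_nQ'_2(y'')$ vanish as well, so by~\eqref{eq: form} our nullhomotopy lifts to a nullhomotopy of $q|_{X'}$.
The result is a Lagrangian because the projection to $\Hyp(\cA)$ is a conservative Poincar\'e functor.
\end{proof}

We now approximate linear terms by categories to which Lemma~\ref{lemma: vanishing} applies.
Let $K$ be the join $EC_2\star S^0$, pointed at one vertex of $S^0$, where $EC_2$ is the usual simplicial model.
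This is a contractible simplicial set, finite in each degree, and $C_2$ acts freely away from $S^0$.
Given a symmetric bilinear functor $B$, write $K_m\otimes B$ for $\Sigma^\infty K_m\otimes B$ with the diagonal symmetry.
For a truncated or connective datum, define a simplicial object of $\Catp$ by
\[ \cE_m(B_1,B_2)=\cE(\Qs_{K_m\otimes B_1},\Qs_{K_m\otimes B_2}). \]
Forgetting the symmetry, $K_m\otimes B_i$ is a finite sum of copies of $B_i$.
So each $\cE_m(B_1,B_2)$ comes from a datum of the same kind.

\begin{proposition}\label{prop: approximation}
Let $(\cA,B_1,B_2)$ be a truncated or connective datum, and put $\Lambda_i(x)=B_i(x,x)^{tC_2}$.
There is an equivalence
\[ \bigl|\Ln(\cE_\bullet(B_1,B_2))\bigr|\simeq\Theta(\Lambda_1,\Lambda_2), \]
natural in $B_1$ and $B_2$.
\end{proposition}
\begin{proof}
The Tate construction vanishes on induced $C_2$-spectra.
Hence $S^0\to K$ identifies the linear part of $\Qs_{K_\bullet\otimes B_i}$ with the constant simplicial object $\Lambda_i$.
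The maps $\ell$ then give an augmentation $\cE_\bullet\to\cE(\Lambda_1,\Lambda_2)$.
By Corollary~\ref{cor: criterion}, it suffices to show that $|T(\cE_\bullet)|\to T(\cE(\Lambda_1,\Lambda_2))$ is an equivalence.

The whole augmented simplicial object lies under $\cE(0,0)$, so its structure maps preserve $G$.
Let $R_m$ and $R$ be the endomorphism rings of $G$ in $\cE_m$ and in $\cE(\Lambda_1,\Lambda_2)$.
By Lemma~\ref{lemma: generation}, the map $T(\cE_m)\to T(\cE(\Lambda_1,\Lambda_2))$ is the realization, in the variable $p$, of a map of bar constructions
\begin{equation}\label{eq: bar}
\Lambda(G)\otimes R_m^{\otimes p}\otimes\Lambda(DG)\longrightarrow\Lambda(G)\otimes R^{\otimes p}\otimes\Lambda(DG).
\end{equation}
Here the outer factors are all $\Lambda_1(g)\oplus\Lambda_2(g)$, and the maps on them are equivalences.
By~\eqref{eq: hom}, the cofiber of $R_m\to R$ is $K_m\otimes(B_1(g,g)\oplus B_2(g,g))$.
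Since $K$ is contractible, $|R_\bullet|\simeq R$.
Since $\Delta^{\op}$ is sifted, for each $p$ the map~\eqref{eq: bar} becomes an equivalence after realization in $m$.
\end{proof}

\section{Realizing 2-torsion spectra}

To apply Proposition~\ref{prop: approximation} we need bilinear functors with prescribed Tate constructions.
They come from the Segal conjecture for $C_2$, due to Lin~\cite{Lin}, in the form proved in~\cite[Theorem III.1.7]{NS}: if $Z$ is a bounded below spectrum, then the natural Tate diagonal
\begin{equation}\label{eq: segal}
Z\longrightarrow(Z\otimes Z)^{tC_2}
\end{equation}
is a $2$-completion.
We also need a dual version.
Let $I$ denote Brown--Comenetz duality, so that $\pi_nIZ=\operatorname{Hom}(\pi_{-n}Z,\mathbb{Q}/\ZZ)$.

\begin{lemma}\label{lemma: dual segal}
For bounded below spectra $Z$ whose homotopy groups are finite $2$-groups, there is a natural equivalence $\bigl(\Sigma^{-1}I(Z\otimes Z)\bigr)^{tC_2}\simeq IZ$.
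\end{lemma}
\begin{proof}
The maps $\sph^{k\sigma}\to\sph^{(k+1)\sigma}$ have induced cofibers and are null on underlying spectra.
The norm fiber sequence therefore gives, for every $C_2$-spectrum $W$, the standard formulas
\[ W^{tC_2}\simeq\colim_k\,(\sph^{k\sigma}\otimes W)^{hC_2},\qquad \Sigma^{-1}W^{tC_2}\simeq\lim_k\,(\sph^{-k\sigma}\otimes W)_{hC_2}. \]
Put $Y=Z\otimes Z$ and $Y_k=(\sph^{-k\sigma}\otimes Y)_{hC_2}$.
The first formula gives $(IY)^{tC_2}\simeq\colim_kIY_k$.
Each $Y_k$ has finite homotopy groups, so $IIY_k\simeq Y_k$.
The second formula and~\eqref{eq: segal} now give
\[ I\bigl((IY)^{tC_2}\bigr)\simeq\lim_kY_k\simeq\Sigma^{-1}Z. \]
In particular $(IY)^{tC_2}$ has finite homotopy groups, and applying $I$ once more identifies it with $\Sigma IZ$.
\end{proof}

\begin{theorem}\label{theorem: realization}
Let $V$ be a $2$-torsion spectrum.
\begin{enumerate}
\item There is an idempotent complete stable $\infty$-category with duality $\cC$ such that $\Ls(\cC)\simeq V$ and $\Lq(\cC)=0$.
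\item Suppose that $V$ is a filtered colimit of objects of $\cF$.
Then there is an idempotent complete stable $\infty$-category with duality $\cC$ such that $\Lq(\cC)\simeq V$ and $\Ls(\cC)=0$.
\end{enumerate}
The hypothesis of \textup{(2)} holds for every direct sum of bounded above $2$-torsion spectra.
\end{theorem}
\begin{proof}
Every filtered colimit can be reindexed by a directed poset~\cite[Proposition 5.3.1.18]{HTT}.
Passing to the finite subsets which have a greatest element, we may use a directed poset $P$ in which each element has finitely many predecessors.
Any function $P\to\mathbb{N}$ is then bounded above by a monotone one.

For (1), write $V=\colim_{\alpha\in P}V_\alpha$ with each $V_\alpha$ a finite $2$-torsion spectrum.
On $\Spf$ define
\begin{align*}
B_1^\alpha(x,y)&=\sph^{k(\alpha)\sigma}\otimes\hom(x,V_\alpha)\otimes\hom(y,V_\alpha),\\
B_2(x,y)&=\sph^{2\sigma}\otimes x\otimes y,
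\end{align*}
where $k:P\to\mathbb{N}$ is monotone and large enough that each $(\Spf,B_1^\alpha,B_2)$ is a connective datum.
These data form a diagram indexed by $P$.
By~\eqref{eq: segal}, the associated linear functors are $\hom(-,V_\alpha)$, naturally in $\alpha$, and $2$-completion.

Let $\cC$ be obtained by applying Lemma~\ref{lemma: hocolim} to the diagram $\cE_m(B_1^\alpha,B_2)$ on $P\times\Delta^{\op}$.
It is symmetric and idempotent complete, and $\Lq(\cC)=0$ by Lemma~\ref{lemma: vanishing}.
Propositions~\ref{prop: approximation} and~\ref{prop: linear} give
\[ \Ls(\cC)\simeq\Ln(\cC)\simeq\Theta\bigl(\colim_\alpha\hom(-,V_\alpha),(-)^\wedge_2\bigr)\simeq\colim_\alpha\,(V_\alpha)^\wedge_2\simeq V. \]

For (2), write $V=\colim_{\alpha\in P}V_\alpha$ with $V_\alpha\in\cF$.
For $k\geq0$ define, on $\cF$,
\begin{align*}
B_1^{\alpha,k}(x,y)&=\sph^{-k\sigma}\otimes\Sigma^{-1}I\bigl((x\otimes IV_\alpha)\otimes(y\otimes IV_\alpha)\bigr),\\
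B_2(x,y)&=\Sigma^{-1}I(Ix\otimes Iy).
\end{align*}
This is a diagram indexed by $P\times\mathbb{N}^{\op}$.
By Lemma~\ref{lemma: dual segal}, the associated linear functors are $I(-\otimes IV_\alpha)\simeq\hom(-,V_\alpha)$, naturally in $(\alpha,k)$, and the inclusion $\iota:\cF\to\Sp$.
If $V_\alpha$ is $d$-truncated and $k\geq2d$, then $(\cF,B_1^{\alpha,k},B_2)$ is a truncated datum.
Choose a monotone function $k(\alpha)$ such that this holds for all $k\geq k(\alpha)$, and let
\[ P'=\{(\alpha,k)\in P\times\mathbb{N}^{\op}\mid k\geq k(\alpha)\}. \]
The projection $P'\to P$ is cofinal.
Indeed, for fixed $\alpha$ the map $(\beta,k)\mapsto(\alpha,k)$ deformation retracts the poset $\{(\beta,k)\in P'\mid\beta\geq\alpha\}$ onto the fiber over $\alpha$, which has a greatest element.

Let $\cC'$ be obtained by applying Lemma~\ref{lemma: hocolim} to the diagram $\cE_m(B_1^{\alpha,k},B_2)$ on $P'\times\Delta^{\op}$.
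It is symmetric and idempotent complete, and $\Ls(\cC')=L(\cC')=0$ by Lemma~\ref{lemma: vanishing}.
As before,
\[ \Sigma\Lq(\cC')\simeq\Ln(\cC')\simeq\Theta\bigl(\colim_{P'}\hom(-,V_\alpha),\iota\bigr)\simeq\colim_{P'}V_\alpha\simeq V. \]
We take $\cC=\cC'^{[1]}$.

For the last statement, let $V$ be $2$-torsion and $d$-truncated.
With $V_\alpha$ as in the proof of (1), we have $V\simeq\colim_\alpha\tau_{\leq d}V_\alpha$, and $\tau_{\leq d}V_\alpha$ belongs to $\cF$.
Filtered colimits of objects of $\cF$ are the values of the colimit-preserving functor $\Ind(\cF)\to\Sp$, so they are closed under direct sums.
\end{proof}

In the quadratic case we can replace categories by ring spectra.
The construction is a categorical version of adjoining a unit to a ring of finite matrices.

\begin{theorem}\label{theorem: rings}
For every idempotent complete stable $\infty$-category with duality $\cC$, there is an $E_1$-ring with anti-involution $R$ such that $\Lq(R)\simeq\Lq(\cC)$.
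In particular, every filtered colimit of objects of $\cF$ has the form $\Lq(R)$.
\end{theorem}
\begin{proof}
Give $\cC$ its quadratic structure, and let $S$ be a set of representatives for its objects.
For a finite subset $J\subset S$, let $\mathcal{U}_J=(\Spf)^{J\amalg\{*\}}$, and let $\mathcal{U}^0_J$ consist of the families which vanish at $*$.
For $J\subset J'$, the map sending the new elements to $*$ induces a functor $\mathcal{U}_J\to\mathcal{U}_{J'}$, which restricts to extension by zero $\mathcal{U}^0_J\to\mathcal{U}^0_{J'}$.
The objects in $S$ determine an exact functor from $\colim_J\mathcal{U}^0_J=\bigoplus_S\Spf$ to $\cC$.
Using its adjunct, form the following colimits in $\Catp$:
\[ \cC_J=\Hyp(\mathcal{U}_J)\amalg_{\Hyp(\mathcal{U}^0_J)}\cC,\qquad\cC^+=\colim_J\cC_J. \]
By semiadditivity, $\cC_J\simeq\cC\times\Hyp(\Spf)$.
So $\cC_J$ is quadratic and idempotent complete, and $L(\cC)\to L(\cC_J)$ is an equivalence.
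All three properties pass to the filtered colimit $\cC^+$.

Let $H\in\cC^+$ be the image of the Poincar\'e object $(\sph,\sph)$ of $\Hyp(\mathcal{U}_\varnothing)$.
In $\cC_J$ it is represented by the pair consisting of $\bigoplus_{x\in J}(x\oplus Dx)$ and $(\sph,\sph)$.
Hence $H$ generates $\cC^+$ as a thick subcategory, and $\cC^+$ is the $\infty$-category of perfect modules over $R=\End(H)$.
The Poincar\'e form on $H$ equips $R$ with an anti-involution which induces the given duality~\cite[\S 3.1]{CDH1}.
\end{proof}

\begin{example}
Taking $V=H\mathbb{F}_2$ gives a ring spectrum with anti-involution which has exactly one nonzero quadratic L-group.
Taking $V=\tau_{\leq1}(\sph/2)$ gives one for which the Hopf map acts nontrivially on $\Lq_*(R)$.
The spectrum $\Lq(R)$ is then $2$-local but is not a sum of Eilenberg--Mac Lane spectra.
\end{example}

\begin{remark}\label{remark: sharpness}
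The extra hypothesis in Theorem~\ref{theorem: realization}(2) cannot simply be dropped.
By~\cite{Land,Levin}, the quadratic L-theory of an idempotent complete $\cC$ is $T(n)$-acyclic at the prime $2$ for $n\geq1$.
So the Moore spectrum $\sph/2$ occurs as the symmetric L-theory of such a $\cC$, but never as its quadratic L-theory.
We do not know whether every $2$-torsion quadratic L-theory spectrum is a filtered colimit of objects of $\cF$.
\end{remark}

\section{Periodicity away from two}

It remains to show that this behavior is confined to the prime $2$.

\begin{lemma}\label{lemma: torsion}
Let $(x,q)$ be a Poincar\'e object of a Poincar\'e $\infty$-category $\cC$, and suppose that $2^a\cdot\mathrm{id}_x\simeq0$ with $a\geq1$.
Then $2^{a+4}[x,q]=0$ in $L_0(\cC)$.
\end{lemma}
\begin{proof}
Let $b\in\pi_0B(x,x)$ be the bilinear form of $q$, and let $h$ be its image in $\pi_0Q(x)$.
Both are killed by $2^a$.
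The pullback of $q$ along multiplication by an integer $k\geq0$ is $kq+\binom{k}{2}h$.
Taking $k=2^a$ shows that $q$ is killed by $N=2^{a+1}$.

Let $M$ be a $2m\times m$ matrix of nonnegative integers, viewed as a map $x^m\to x^{2m}$.
The group $\pi_0Q(x^m)$ is a sum of copies of $\pi_0Q(x)$ and $\pi_0B(x,x)$, and the components of $M^*(q^{\oplus2m})$ are
\[ \Bigl(\sum_kM_{ki}\Bigr)q+\frac12\Bigl(\sum_kM_{ki}^2-\sum_kM_{ki}\Bigr)h\qquad\text{and}\qquad\Bigl(\sum_kM_{ki}M_{kj}\Bigr)b\quad(i<j). \]
These vanish if $M^{\mathsf{T}}M$ and the column sums of $M$ are zero modulo $N$.

We construct such a matrix with $m=4N$.
Let $A=\ZZ/N$, and give free $A$-modules their standard inner products.
By the four square theorem there is an integral quaternion of norm $N-1$.
The graph of multiplication by this quaternion is an isotropic free summand $\Gamma\subset A^8$ of rank $4$.
The vector $e=(1,\dots,1)\in A^N$ is isotropic, and $e^\perp=Ae\oplus U$ for a free summand $U\subset A^N$ of rank $N-2$.
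Then
\[ (A^8\otimes Ae)\oplus(\Gamma\otimes U)\subset A^8\otimes A^N=A^{2m} \]
is an isotropic free summand of rank $m$.
It contains the vector $(1,\dots,1)$, and so is orthogonal to it.
Let the columns of $M$ be lifts of a basis of this summand.

After permuting its rows, $M$ consists of two square blocks $M_1$ and $M_2$ with $\det M_1$ odd.
Since $M_1^{\mathsf{T}}M_1+M_2^{\mathsf{T}}M_2\equiv0$ modulo $2$, the determinant of $M_2$ is odd as well.
Thus $M_1$ and $M_2^{\mathsf{T}}$ are automorphisms of $x^m$.
Choose any nullhomotopy of $M^*(q^{\oplus2m})$.
It gives a factorization of $M^\dagger=M^{\mathsf{T}}$ as $x^{2m}\to\cofib(M)\to x^m$.
On the last $m$ summands of $x^{2m}$, the first map restricts to an equivalence and the composite restricts to $M_2^{\mathsf{T}}$.
So the second map is an equivalence, and we have a Lagrangian for the sum of $2m=2^{a+4}$ copies of $(x,q)$.
\end{proof}

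\begin{theorem}\label{theorem: periodicity}
For every stable $\infty$-category with duality $\cC$, there is an equivalence $\Sigma^4\Lq(\cC)[1/2]\simeq\Lq(\cC)[1/2]$.
\end{theorem}
\begin{proof}
Let $\cC'\subset\cC$ consist of the objects whose identity is killed by a power of $2$.
This is a thick subcategory closed under the duality.
Lemma~\ref{lemma: torsion}, applied to all shifts, shows that $\Lq(\cC')[1/2]=0$.
We may therefore replace $\cC$ by $\cC/\cC'$.
The cofiber of multiplication by $2$ on any object lies in $\cC'$, so after this replacement $2$ acts invertibly on all the spectra $B(x,y)$.

The classical argument~\cite{Ranicki} now applies.
The group $C_2$ acts trivially on $\pi_0\sph^{2-2\sigma}$, so after inverting $2$ a generator lifts to a homotopy fixed point.
This gives an equivalence of $C_2$-spectra $\sph[1/2]\simeq\sph^{2-2\sigma}[1/2]$, and hence natural equivalences
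\[ \Qq_B(\Sigma^2x)\simeq\bigl(\sph^{-2-2\sigma}\otimes B(x,x)\bigr)_{hC_2}\simeq\Sigma^{-4}\Qq_B(x). \]
Thus $\Sigma^2$ is an equivalence from $(\cC,\Qq_B)^{[-4]}$ to $(\cC,\Qq_B)$.
\end{proof}

\begin{corollary}\label{cor: classification}
\leavevmode
\begin{enumerate}
\item A bounded above spectrum is the quadratic L-theory of an $E_1$-ring with anti-involution if and only if it is $2$-torsion.
\item A sequence $(A_n)_{n\in\ZZ}$ of finitely generated abelian groups is the sequence of quadratic L-groups of an $E_1$-ring with anti-involution if and only if $A_n[1/2]\cong A_{n+4}[1/2]$ for all $n$.
\end{enumerate}
The same statements hold for stable $\infty$-categories with duality in place of rings.
\end{corollary}
\begin{proof}
The conditions are necessary by Theorem~\ref{theorem: periodicity}, since a bounded above periodic spectrum is zero.
By Theorem~\ref{theorem: rings}, for sufficiency we need only construct idempotent complete categories.
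In (1) this is Theorem~\ref{theorem: realization}.

For (2), write $A_n=A'_n\oplus A''_n$, where $A'_n$ is the $2$-primary torsion subgroup.
Theorem~\ref{theorem: realization} realizes $\bigoplus_n\Sigma^nHA'_n$.
The hypothesis says that $A''_n\cong A''_{n+4}$.
Using shifts and finite products, it remains to realize a cyclic group placed in one residue class of degrees modulo $4$.
The L-groups of the field $\mathbb{R}$ are $\ZZ$ in degrees divisible by $4$ and zero otherwise.
To obtain $\ZZ/k$, apply $\Fib$ to the $k$-fold orthogonal sum functor on perfect $\mathbb{R}$-modules.
\end{proof}

\begin{remark}
For a dg category with duality, $B(x,x)$ is an $H\ZZ$-module with $C_2$-action.
Since $H\ZZ\otimes\sph^{2-2\sigma}\simeq H\ZZ$, the second half of the proof of Theorem~\ref{theorem: periodicity} then works without inverting $2$.
Now let $\cC$ be given by Theorem~\ref{theorem: realization}(2) for a nonzero bounded above $V$.
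By Proposition~\ref{prop: strict}, it is presented by a simplicial category with strict anti-involution.
Yet no dg category with duality has the same quadratic L-groups as $\cC$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lemma: hocolim}}\label{appendix}

Let $F$ be homological.
It preserves finite products, which fit into split Poincar\'e--Verdier sequences.
A coproduct in $\Catp$ is the union of its finite subproducts, so $F$ preserves all coproducts.
Let $X_\bullet$ be the simplicial replacement of the given diagram, with $X_m=\coprod_{j_0\to\dots\to j_m}\cC_{j_0}$.
The Bousfield--Kan formula gives $|F(X_\bullet)|\simeq\colim_jF(\cC_j)$, so it is enough to realize this geometric realization.

For $f:\cC\to\cC'$, put $\Cone(f)=\Fib(f)^{[1]}$.
This is functorial in $f$, and~\eqref{eq: fib} gives a natural equivalence $F(\Cone(f))\simeq\cofib F(f)$.
The functor $\cC'=\Cone(0\to\cC')\to\Cone(f)$ is the inclusion of a full Poincar\'e subcategory.
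By naturality, it induces the canonical map to the cofiber.

Let $P_n$ be the poset of nonempty subsets of $\{0,\dots,n\}$, ordered by reverse inclusion.
The evident functor $P_n\to\Delta_{\leq n}^{\op}$ is cofinal~\cite[Lemma 1.2.4.17]{HA}, and so
\[ |F(X_\bullet)|\simeq\colim_n\colim_{P_n}F(X_\bullet). \]
Extend the restriction of $X_\bullet$ to $P_n$ to a cube by sending the empty set to the zero object of $\Catp$.
Let $Y_n$ be the result of applying $\Cone$ to this cube in the directions $0,\dots,n$, in that order.
Then $F(Y_n)$ is the total cofiber of the image of the cube under $F$, which is $\Sigma\colim_{P_n}F(X_\bullet)$.

The cube for $n$ is the target face, in the last direction, of the cube for $n+1$.
Hence $Y_{n+1}$ is the cone of a Poincar\'e functor with target $Y_n$, and it contains $Y_n$ as a full Poincar\'e subcategory.
Under $F$, this inclusion gives the map induced by $P_n\subset P_{n+1}$.
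Therefore $\cC=(\bigcup_nY_n)^{[-1]}$, which does not depend on $F$, satisfies $F(\cC)\simeq|F(X_\bullet)|$.

We built $\cC$ using only finite products, $\Fib$, shifts, and filtered unions of full Poincar\'e subcategories.
Each of these preserves idempotent completeness.
The first three preserve symmetric structures by the closure properties in Section~\ref{sec: background}.
So does the last, because the condition that $Q(x)\to B(x,x)^{hC_2}$ be an equivalence is checked one object at a time.

\end{document}
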